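\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\W}{\mathcal W_{1+\infty}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\epsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Representations of classical Lie subalgebras of $\W$
with a finite-dimensional graded subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
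Kac, Wang and Yan classified the irreducible quasifinite highest weight
modules over the classical Lie subalgebras $\hD^\pm$ of $\W$. We prove that an
irreducible graded $\hD^\pm$-module with even one finite-dimensional graded
subspace is a highest weight module, a lowest weight module, or a natural
module $t^s\C[t,t^{-1}]$. We also prove that every unitary highest weight
module is quasifinite. This yields all irreducible quasifinite modules, and
all irreducible unitary modules with a finite-dimensional graded subspace.
Finally, we classify the irreducible modules over the vertex algebra $V_c$
attached to $\hD^+$ for every $c\in\hf\N$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The representation theory of $\hD=\W$, the central extension of the Lie algebra
of differential operators on the circle, goes back to Kac and Radul \cite{KR}.
They classified the irreducible highest weight modules that are
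\emph{quasifinite}, meaning that all graded subspaces are finite-dimensional.
Kac, Wang and Yan \cite{KWY} did the same for the subalgebras $\hD^\pm$ defined
by the two graded anti-involutions. They described these modules by a
generating function, realized them through infinite matrices, and determined
which of them are unitary.

That classification assumes both a highest weight vector and quasifiniteness.
For $\hD$ the first assumption was removed by Su \cite{S}, in analogy with
Mathieu's theorem on the Virasoro algebra \cite{M}. Su and Xin \cite{SX} treated
$\mathcal W_\infty$, and Chen, Chen, Liu and Su \cite{CCLS} recently treated all
the subalgebras $\mathcal Dp(D)$. These results do not cover $\hD^\pm$, and all
of them assume that every graded subspace is finite-dimensional.

Here we drop the first assumption for $\hD^\pm$ and reduce the second to a
single graded subspace. Theorem~\ref{th_main} states that \emph{an irreducible
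graded $\hD^\pm$-module with one finite-dimensional graded subspace, possibly
zero, is a highest weight module, a lowest weight module, or a natural module
$t^s\C[t,t^{-1}]$.} The remaining hypothesis cannot be omitted. The model for
such a statement is the theorem of Mazorchuk and Zhao \cite{MZ} on the Virasoro
algebra, although our proof makes no use of Virasoro modules.

The first step shows that, unless the grading is bounded on one side, one
finite-dimensional graded subspace forces each graded piece of $\hD^\pm$ of
non-zero degree to act on each vector through finitely many Taylor
coefficients. Infinite matrices then act on the module. The passage to matrices
comes from \cite{KR,KWY}. For modules without a highest weight it was used,
together with a Cayley--Hamilton argument, in \cite{CCLS}, where the dimensions
of the graded subspaces are first shown to be bounded. We have no such bound.
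We use instead that the given subspace is killed by all matrices supported far
from the origin, a form of the large annihilator condition of \cite{DPS}.

For unitary modules no finiteness is needed. Theorem~\ref{th_unit} states that
\emph{every unitary highest weight $\hD^\pm$-module is quasifinite.} The norms
on the first level define a moment problem. We show that positivity on higher
levels makes the resulting measure finitely supported.

Our last result concerns the simple vertex algebra $V_c$ attached to $\hD^+$.
It is asked in \cite[Remarks 14.2 and 14.5]{KWY} whether, for $c\in\hf\N$, the
positive primitive modules exhaust the irreducible $V_c$-modules; see also
\cite[Problem 1]{W2}. The analogue for $\W$ is in \cite{FKRW}. The cases
$c=\hf$ and $c=1$ are covered by \cite{W1} and \cite{DN}, and Linshaw \cite{L}
showed that in general the irreducible modules are parametrized by a proper
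closed subvariety of $\C^{2c}$. Theorem~\ref{th_voa} lists them all. The answer
to the question is yes, once the exponent $\hf$ is allowed to have half-integral
multiplicity. We do not treat $V_c$ for negative $c$.

Here is the plan. Section~\ref{sec_alg} fixes notation and quotes what we need
from \cite{KWY}. Section~\ref{sec_local} draws the consequences of one
finite-dimensional graded subspace, Section~\ref{sec_matrix} introduces the
matrix action, and Section~\ref{sec_class} proves the classification.
Section~\ref{sec_unit} deals with unitarity and Section~\ref{sec_voa} with
$V_c$.

\section{Lie algebras $\hD^\pm$ and their highest weight modules}
\label{sec_alg}

\subsection{Commutation relations}

Let $D=t\,d/dt$. Put $\delta=\hf$ in the $+$ case and $\delta=0$ in the $-$
case. For $k\in\Z$ let
\[
 P_k=\{f\in\C[w]\mid f(-w)=-(\pm1)^kf(w)\},\qquad
 L_k(f)=t^kf(D+\delta+k/2).
\]
We write $y=w^2$, so that $P_k$ is free of rank one over $\C[y]$. The Lie
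algebra $\g=\hD^\pm$ has graded pieces $\g_k=L_k(P_k)$ for $k\ne0$ and the
abelian piece $\g_0=L_0(P_0)\oplus\C C$, where $C$ is central. For $k+l\neq0$,
\begin{equation}\label{eq_br}
 [L_k(f),L_l(g)]=L_{k+l}\big(f(w+\tfrac l2)g(w-\tfrac k2)
   -f(w-\tfrac l2)g(w+\tfrac k2)\big),
\end{equation}
and for $k>0$ and $h=fg$,
\begin{equation}\label{eq_br0}
 [L_k(f),L_{-k}(g)]=L_0\big(h(w-\tfrac k2)-h(w+\tfrac k2)\big)
   +\sum_{j=1}^k h(\delta+\tfrac k2-j)\,C .
\end{equation}
The map $\theta(L_k(f))=-L_{-k}(f)$, $\theta(C)=-C$ is an automorphism of $\g$.
Write $U=\bigoplus U_k$ for the enveloping algebra. The following facts are
essentially contained in \cite[Section 3]{KWY}.

\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item[1)] For $k\neq0$ the $\g_0$-submodules of $\g_k$ are the spaces
$L_k(\beta P_k)$, $\beta\in\C[y]$.
\item[2)] If $k,l,k+l\neq0$, non-zero $\g_0$-submodules of $\g_k$ and $\g_l$
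have non-zero commutator.
\item[3)] $\g_1$ and $\g_2$ generate $\g_{>0}$, and $[\g_1,\g_1]$ has
codimension at most $1$ in $\g_2$. Moreover
$\g_0=[\g_1,\g_{-1}]+[\g_2,\g_{-2}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
$L_0(h)$ acts on $P_k$ as multiplication by $h(w+k/2)-h(w-k/2)$, and every even
polynomial is of this form. This gives 1). If $f,g$ are monic of degrees $m,n$,
the polynomial in (\ref{eq_br}) is $(lm-kn)w^{m+n-1}$ plus lower terms. This
gives 2). It also gives the first sentence of 3): use $[L_1(1),L_k(w^n)]$ in the
$-$ case and $[L_1(w^m),L_k(w)]$ in the $+$ case. By (\ref{eq_br0}),
$[\g_1,\g_{-1}]$ projects onto $L_0(P_0)$. Finally $C=[L_1(1),L_{-1}(1)]$ in the
$-$ case, and $\hf C=[L_2(w),L_{-2}(w)]-2[L_1(w),L_{-1}(w)]$ in the $+$ case.
\end{proof}

\subsection{Graded modules}

If $L_0(w)=D+\delta$ has an eigenvector in an irreducible module $V$, then $V$
is the sum of its eigenspaces:
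\[
 V=\bigoplus_{j\in\Z}V_j,\qquad \g_kV_j\subset V_{j+k}.
\]
We call such a $V$ an \emph{irreducible graded module}. The grading is defined
up to a shift, and its sign is opposite to that of \cite{KWY}. Each non-zero
$V_j$ is irreducible over $U_0$.

By Dixmier's form of Schur's lemma, an irreducible module over a commutative
$\C$-algebra of countable dimension is one-dimensional. So if the grading is
bounded above, $V$ is an irreducible highest weight module $L(\xi)$,
$\xi\in\g_0^*$. If it is bounded below, $V$ is a lowest weight module, that is,
the twist $L(\xi)^\theta$ of some $L(\xi)$.

For $s\in\C/\Z$ the \emph{natural module} $N_s$ has the basis
$e_a=t^{a-\delta}$, $a\in s+\Z$, with
\[
 L_k(f)e_a=f(a+k/2)\,e_{a+k},\qquad Ce_a=0.
\]
The eigenvalue of $L_0(w)$ on $e_a$ is $a$, and $\g_ke_a\neq0$ unless
$a+k/2=0$. Hence the $N_s$ are irreducible and pairwise non-isomorphic.

\subsection{Highest weights}

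We encode $\xi\in\g_0^*$ by the linear functional on $\C[y]$
\[
 \nu(h)=\xi\big(L_0(h(w-\hf)-h(w+\hf))\big)+h(\delta-\hf)\,\xi(C),
\]
and by the series $G(x)=\nu(\cosh xw)$. The map $\xi\mapsto\nu$ is a linear
bijection, and the central charge is $c=\nu(1)=G(0)$. By (\ref{eq_br0}),
\begin{equation}\label{eq_nu}
\begin{aligned}
 \xi([L_1(f),L_{-1}(g)])&=\nu(h),\\
 \xi([L_2(f),L_{-2}(g)])&=\nu\big(h(w+\hf)+h(w-\hf)\big),\qquad h=fg.
\end{aligned}
\end{equation}
In the notation of \cite{KWY}, $G(x)$ is $F(x)+c$ in the $+$ case and
$F(x)+c\cosh(x/2)$ in the $-$ case.

\begin{definition}\label{def_pos}
The weight $\xi$ is \emph{positive} if $G(x)=\sum_sn_s\cosh(sx)$, a finite sum
over exponents $s\in\C/\{\pm1\}$, where $n_s\in\Z_+$ for $s\neq0,\hf$, where
$2n_{1/2}\in\Z_+$, and where
\[
 n_0\in\Z_+\ \text{ in the $-$ case},\qquad
 2n_0+n_1\in\Z_+\ \text{ in the $+$ case}.
\]
\end{definition}

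Unitarity refers to the antilinear anti-involution
$L_k(f)\mapsto L_{-k}(\bar f)$, $C\mapsto C$. We use two results of \cite{KWY}.
\begin{enumerate}
\item[(Q)] $L(\xi)$ is quasifinite if and only if $G$ is a quasipolynomial,
that is, if and only if $\nu$ vanishes on a non-zero ideal of $\C[y]$
\cite[Theorem 4.1]{KWY}.
\item[(U)] A quasifinite $L(\xi)$ is unitary if and only if $\xi$ is positive
with real exponents \cite[Theorem 7.1(3), Remark 7.1, Propositions
6.2--6.7]{KWY}.
\end{enumerate}

\begin{remark}\label{rem_half}
In the $+$ case, Definition 4.1 and Theorem 7.1(2) of \cite{KWY} require
$n_{1/2}\in\Z_+$. The modules that come from $\tilde b_\infty$ in
\cite[Proposition 6.7]{KWY} show that half-integers must be admitted. Apart
from this, Definition~\ref{def_pos} describes their positive primitive modules.
\end{remark}

\section{Modules with a finite-dimensional graded subspace}
\label{sec_local}

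Call a vector $v$ of a $\g$-module \emph{local} if for each $k\neq0$ there is a
non-zero $\beta_k\in\C[y]$ with $L_k(\beta_kP_k)v=0$. A module is local if all
its vectors are. In this section $V$ is an irreducible graded module.

Let $\mathbf k=(k_1,\dots,k_r)$ be a word in non-zero integers, with sum
$|\mathbf k|$. We regard $P_{k_1}\otimes\dots\otimes P_{k_r}$ as a space of
polynomials in $w_1,\dots,w_r$, put $y_i=w_i^2$, and extend
$L_{\mathbf k}(f_1\otimes\dots\otimes f_r)=L_{k_1}(f_1)\cdots L_{k_r}(f_r)$
linearly. Then
\begin{equation}\label{eq_T}
 [L_0(w^3),L_{\mathbf k}(F)]=L_{\mathbf k}(T_{\mathbf k}F),\qquad
 T_{\mathbf k}=\sum_i(3k_iy_i+k_i^3/4).
\end{equation}
The bracket $[L_k(f),L_l(g)]$ depends only on the restriction of $f(w_1)g(w_2)$
to the lines $w_1-w_2=\pm(k+l)/2$. Put
\[
 \Gamma_n(y_1,y_2)=\prod_{\pm,\pm}(w_1\pm w_2\pm n/2),
\]
a polynomial monic in $y_1$. If $F$ is divisible by
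$\Gamma_{k_i+k_{i+1}}(y_i,y_{i+1})$, the letters $k_i,k_{i+1}$ may thus be
interchanged in $L_{\mathbf k}(F)$, each keeping its variable.

\begin{lemma}\label{lem_rank}
Suppose $0<\dim V_0<\infty$ and $V_{-k}\neq0$, where $k\neq0$. Then
$\dim\g_kV_0<\infty$.
\end{lemma}

\begin{proof}
By irreducibility $V_0=U_kV_{-k}$ and $V_{-k}=U_{-k}V_0$. So $V_0$ is spanned
by vectors $L_{(\mathbf m,\mathbf k)}(F)v$ with $v\in V_0$, $|\mathbf m|=k$ and
$|\mathbf k|=-k$. Finitely many pairs $(\mathbf m,\mathbf k)$ suffice.

Fix such a pair and adjoin a letter $k$ with variable $w_0$. Let $\chi$ be the
characteristic polynomial of $\operatorname{ad}L_0(w^3)$ on
$\operatorname{End}V_0$. The word $(k,\mathbf k)$ has sum zero. By
(\ref{eq_T}), $L_{(k,\mathbf k)}$ sends multiples of $\chi(T_{(k,\mathbf k)})$
to operators that vanish on $V_0$. Let
\[
 R=\chi(T_{(k,\mathbf k)})\prod_i\Gamma_{k+m_i}(y_0,y_i),
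\]
where the product runs over the letters of $\mathbf m$. Moving the letter $k$
past $\mathbf m$, we find that $L_{(k,\mathbf m,\mathbf k)}(RF')V_0=0$ for all
$F'$.

The leading coefficient of $R$ in $y_0$ is a non-zero constant. After rescaling
and multiplying by a power of $y_0$, we have $R=y_0^n+\sum_{j<n}y_0^jR_j$, with
$R_j$ free of $y_0$ and with the same $n$ for all our pairs. For $f\in P_k$
take $F'=f(w_0)F$. Then
\[
 L_k(y^nf)\,L_{(\mathbf m,\mathbf k)}(F)v
 =-\sum_{j<n}L_k(y^jf)\,L_{(\mathbf m,\mathbf k)}(R_jF)v .
\]
Hence $L_k(y^nf)V_0\subset\sum_{j<n}L_k(y^jf)V_0$ for all $f\in P_k$. By
induction on the degree, $\g_kV_0$ is spanned by the $L_k(f)V_0$ with
$\deg f\le 2n$.
\end{proof}

\begin{proposition}\label{prop_local}
If $0<\dim V_0<\infty$, $V_{>0}\neq0$ and $V_{<0}\neq0$, then $V$ is local.
\end{proposition}

\begin{proof}
Let $S$ consist of $0$ and of those $k\neq0$ for which the annihilator of $V_0$
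in $\g_k$ is non-zero. This annihilator is a $\g_0$-submodule, so $S$ is closed
under addition by Lemma~\ref{lem_basic}. By Lemma~\ref{lem_rank}, $S$ has
elements of both signs, and therefore it is a subgroup of $\Z$. Suppose
$k\notin S$. Then $-k\notin S$, so $V_k=0$ by Lemma~\ref{lem_rank}. Thus
$\g_kV_0=0$, which contradicts $k\notin S$. Hence $S=\Z$, and the vectors of
$V_0$ are local.

It remains to see that local vectors form a submodule. Let $v$ be local, with
polynomials $\beta_k$, and consider $L_l(g)v$. If $k+l\neq0$ and $f\in P_k$ is
divisible by $\beta_k(w)\beta_{k+l}(w+l/2)\beta_{k+l}(w-l/2)$, then both
$L_k(f)$ and $[L_k(f),L_l(g)]$ kill $v$. If $l=-k$ and
$f=\beta_k\beta_{-k}f'$, then (\ref{eq_br0}) gives
$[L_k(f),L_{-k}(g)]=[L_k(\beta_kf'),L_{-k}(\beta_{-k}g)]$, which again kills
$v$. In both cases $L_k(f)L_l(g)v=0$.
\end{proof}

The next lemma disposes of the case in which the given subspace is zero.

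\begin{lemma}\label{lem_gap}
If $V_0=0$, $V_{>0}\neq0$ and $V_{<0}\neq0$, then $\dim V_1=1$.
\end{lemma}

\begin{proof}
Since $\g_{\pm1},\g_{\pm2}$ generate $\g$ and $V_{>0}$ is not a submodule, we
have $\g_{-2}V_1\neq0$. On the other hand $[\g_{-1},\g_{-1}]V_1=0$. By
Lemma~\ref{lem_basic}, $\g_{-2}$ acts on $V_1$ by multiples of one operator
$E:V_1\to V_{-1}$. Likewise $\g_2$ acts on $V_{-1}$ by multiples of one operator
$F:V_{-1}\to V_1$. The one-dimensional $\g_0$-modules $\g_2/[\g_1,\g_1]$ and
$\g_{-2}/[\g_{-1},\g_{-1}]$ are exchanged by $\theta$, so they have opposite
weights. Hence $\g_0$ and $FE$ generate a commutative algebra $A_1$ of operators
on $V_1$, and $\g_0$ and $EF$ generate a commutative algebra $A_{-1}$ on
$V_{-1}$. We have $FA_{-1}E\subset A_1$ and $EA_1F\subset A_{-1}$.

By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U_0$ is the union of the
spaces
\[
 U^{(n)}=\sum_{m\le n}U(\g_{>0})_m\,U(\g_0)\,U(\g_{<0})_{-m}
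        =\sum_{m\le n}U(\g_{<0})_{-m}\,U(\g_0)\,U(\g_{>0})_m .
\]
A non-empty word in $\g_{-1},\g_{-2}$ that is non-zero on $V_1$ acts first by
$E$. A non-empty word in $\g_1,\g_2$ that maps non-trivially into $V_1$ acts
last by $F$. So on $V_1$ we have $U^{(n)}\subset A_1+FU^{(n-2)}E$, and
symmetrically on $V_{-1}$. By induction $U_0$ acts on $V_1$ through $A_1$. As
$V_1$ is irreducible over $U_0$, it is one-dimensional.
\end{proof}

\section{Action of infinite matrices on local modules}
\label{sec_matrix}

Consider matrices over $\C[[u]]$ with rows and columns indexed by $\C$, and with
matrix units $e_{ab}$. For $k\in\Z$ let $\widehat P_k$ consist of the matrices
\[
 \sum_{b\in\C}f_{b+k/2}(u)\,e_{b+k,b},\qquad
 f_{-z}(-u)=-(\pm1)^kf_z(u)\in\C[[u]].
\]
Sending $L_k(f)$ to the matrix with $f_z(u)=f(z+u)$, and $C$ to $0$, is a
homomorphism of Lie algebras. It combines the homomorphisms $\phi_s^{[m]}$ of
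\cite{KWY} for all $s$ and $m$.

\begin{lemma}\label{lem_ext}
Let $V$ be a local module. For $k\neq0$ the action of $\g_k$ extends to
$\widehat P_k$, in such a way that the action on each vector depends on only
finitely many Taylor coefficients. Consider an iterated commutator of such
operators and of elements of $\g_0$.
\begin{enumerate}
\item[1)] If its degree is non-zero, it is the operator attached to the same
commutator of matrices.
\item[2)] If its degree is zero, it agrees on any given vector with an element
of $\g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By locality, $L_k(f)v$ depends on finitely many Taylor coefficients of $f$. By
the Chinese remainder theorem and symmetrization, any finite set of
coefficients of an element of $\widehat P_k$ is matched by an element of $P_k$.
This defines the extension. Expanding an iterated commutator on $v$ involves
finitely many vectors. Also, each coefficient of a matrix commutator involves
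finitely many coefficients of its arguments. So all arguments may be replaced
by elements of $\g$, for which the claims hold.
\end{proof}

For $a-b\in\Z\setminus\{0\}$ and $\phi\in\C[[u]]$, the \emph{root operator}
$E_{ab}(\phi)$ is the operator attached to
$\phi(u)e_{ab}-(\pm1)^{a-b}\phi(-u)e_{-b,-a}$. We abbreviate $E_{ab}(1)$ to
$E_{ab}$. The following relations hold:
\begin{align}
 E_{ab}(\phi(u))&=-(\pm1)^{a-b}E_{-b,-a}(\phi(-u)),\label{eq_sym}\\
 L_k(f)&=\hf\sum_bE_{b+k,b}\big(f(b+k/2+u)\big)\qquad(k\neq0),\label{eq_sum}\\
 [E_{ap}(\phi),E_{pb}(\psi)]&=E_{ab}(\phi\psi)\qquad
   (a\neq b,\ p\neq\pm a,\pm b),\label{eq_chain}\\
 [L_0(h),E_{ab}(\phi)]&=E_{ab}\big((h(a+u)-h(b+u))\phi\big).\label{eq_wt}
\end{align}
The sum in (\ref{eq_sum}) is finite on each vector.

Define $\ep_a\in\g_0^*$ by $\ep_a(L_0(h))=h(a)$ and $\ep_a(C)=0$. Then
$\ep_{-a}=-\ep_a$, and these relations generate all linear relations among the
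$\ep_a$.

For the rest of this section, \emph{$V$ is an irreducible graded local module
with $0<\dim V_0<\infty$.} Fix a $\g_0$-eigenvector $v_0\in V_0$, of weight
$\lambda_0$. By (\ref{eq_sum}) and irreducibility, $V$ is spanned by the vectors
\begin{equation}\label{eq_mon}
 E_{a_1b_1}(\phi_1)\cdots E_{a_rb_r}(\phi_r)\,v_0 .
\end{equation}
For fixed indices these span a finite-dimensional $\g_0$-module, by locality
and (\ref{eq_wt}). Its only weight is $\lambda_0+\sum(\ep_{a_i}-\ep_{b_i})$. So
$V$ is the direct sum of its generalized weight spaces $V^\lambda$. Each of
them lies in one $V_j$, and $E_{ab}(\phi)$ maps $V^\lambda$ to
$V^{\lambda+\ep_a-\ep_b}$.

Only finitely many pairs $(a,b)$ with $a-b=\pm1$ have root operators that are
non-zero on $V_0$. Fix $M\in\N$ larger than the real parts of all these $a,b$,
and call $a\in\C$ \emph{far} if $\re a>M$. By (\ref{eq_chain}),
\begin{equation}\label{eq_far}
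 E_{ab}(\phi)V_0=0\quad\text{whenever $a$ and $b$ are far.}
\end{equation}
For far $a$ let $n_a(\lambda)$ be the coefficient of $\ep_a$ in
$\lambda-\lambda_0$. We call these integers the \emph{far coefficients} of
$\lambda$. Only finitely many of them are non-zero.

\begin{lemma}\label{lem_sign}
Let $\lambda$ be a weight with $V^\lambda\subset V_j$.
\begin{enumerate}
\item[1)] If $a,b$ are far, $a-b\in\Z$ and $n_a(\lambda)>n_b(\lambda)$, then
$E_{ba}$ is injective on $V^\lambda$.
\item[2)] The far coefficients of $\lambda$ are all $\ge0$ if $j\ge0$, and all
$\le0$ if $j\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\ne b$ be far with $a-b\in\Z$. By Lemma~\ref{lem_ext}, the operators
$E_{ab}$, $H=[E_{ab},E_{ba}]$, $E_{ba}$ satisfy the relations of
$\mathfrak{sl}_2$. By (\ref{eq_far}) they kill $V_0$. Commuting them through
(\ref{eq_mon}), we see that $H$ acts on $V^\lambda$ as
$n_a(\lambda)-n_b(\lambda)$, and that $E_{ab}$ and $E_{ba}$ are locally
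nilpotent. So $V$ is a direct sum of finite-dimensional
$\mathfrak{sl}_2$-modules, which gives 1).

If $j=0$, then $n_a(\lambda)=n_b(\lambda)$ for all such $a,b$, so the far
coefficients vanish. Let $j\neq0$, and let $a$ and $a-j$ be far. The space
$E_{a-j,a}V_j$ lies in $V_0$, so it consists of invariants of the corresponding
$\mathfrak{sl}_2$. In a completely reducible module no non-zero invariant is in
the image of a root vector. Thus $E_{a-j,a}V_j=0$, and 1) gives
$n_a(\lambda)\le n_{a-j}(\lambda)$. For $j>0$ it follows that
$n_a\ge n_{a+j}\ge n_{a+2j}\ge\cdots$, and for $j<0$ that
$n_a\le n_{a+|j|}\le\cdots$. Both sequences are eventually zero.
\end{proof}

\section{Classification of irreducible $\hD^\pm$-modules}
\label{sec_class}

In the next three statements $V$ is as in Section~\ref{sec_matrix} and is
non-trivial.

\begin{lemma}\label{lem_bdd}
If no weight has a negative (resp.\ positive) far coefficient, then the grading
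of $V$ is bounded below (resp.\ above).
\end{lemma}

\begin{proof}
The two cases are symmetric, so we take the first. By Lemma~\ref{lem_sign},
all far coefficients vanish in degrees $\le0$. Let $v\in V_j$ with
$j\le-2M-2$. If $|\re a|>M$ or $|\re b|>M$, then $E_{ab}(\phi)$ changes a far
coefficient. It therefore kills $v$ as soon as $a-b\le2M+2$.

If $|\re a|,|\re b|\le M$, choose $p\in a+\Z$ with $M<\re p\le M+1$. Then
$E_{ab}(\phi)=[E_{ap}(\phi),E_{pb}]$, and both factors kill $v$. By
(\ref{eq_sum}), $\g_{\pm1}$ and $\g_{\pm2}$ kill $v$, hence so does $\g$. Since
$V$ is non-trivial, $v=0$.
\end{proof}

\begin{lemma}\label{lem_one}
If some weight has a negative far coefficient, then the far coefficients of
every weight have sum at most $1$.
\end{lemma}

\begin{proof}
Let $W$ be the space of vectors $v$ such that $E_{pb}(\phi)v=0$ for all $p$ and
$\phi$, once $\re b$ is large enough. Fix a root operator $E'$ and let $\re b$
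be large. If $[E_{pb}(\phi),E']$ has non-zero degree, it is a sum of operators
$E_{p'b}(\phi')$. If it has degree zero, it vanishes, because it shifts weights
by a non-zero amount and acts on each vector as an element of $\g_0$. So $W$ is
a submodule.

Let $0\ne v\in V^\lambda$ with $n_a(\lambda)<0$. By Lemma~\ref{lem_sign},
$E_{ab}v\neq0$ for all $b\in a+\Z$ with large real part. Hence $W\neq V$, and so
$W=0$.

Suppose now that the far coefficients of $\lambda$ have sum at least $2$. If
$b$ is far and $n_b(\lambda)=0$, then $\lambda+\ep_p-\ep_b$ has far coefficients
of both signs, for every $p\neq b$. By Lemma~\ref{lem_sign} it is not a weight.
Thus $V^\lambda\subset W=0$.
\end{proof}

\begin{proposition}\label{prop_nat}
If far coefficients of both signs occur in $V$, then $V$ is a natural module.
\end{proposition}

\begin{proof}
For far $a$ let $V^{[a]}$ be the sum of the $V^\lambda$ for which
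$n_a(\lambda)=1$ and the other far coefficients vanish. By
Lemmas~\ref{lem_sign} and \ref{lem_one}, every weight with a positive far
coefficient is of this kind for some $a$.

\emph{Step 1: $E_{pq}(\phi)V^{[a]}=0$ unless $q=a$ or $p=-a$.}
Take $b\in p+\Z$ with large real part, so that
$E_{pq}(\phi)=[E_{pb}(\phi),E_{bq}]$. On $V^{[a]}$ the operator $E_{bq}$
produces $n_b=1$ and the operator $E_{pb}(\phi)$ produces $n_b=-1$. In either
case the result can be non-zero only if the coefficient $n_a=1$ is cancelled.
This requires $q=a$, respectively $p=-a$.

\emph{Step 2: some $V^{[a]}$ contains an eigenvector of $\g_0$ of weight
$\ep_a$.}
By Lemma~\ref{lem_sign} we can choose $a$ with $V^{[a]}\neq0$ and $\re a>M+2$.
Let $v\in V^{[a]}$ be an eigenvector of $\g_0$. For distinct far
$b,p,q\in a+\Z$, Step 1 and (\ref{eq_chain}) give
\begin{equation}\label{eq_comp}
 E_{bp}(\phi)E_{pq}(\psi)=E_{bq}(\phi\psi)\quad\text{on }V^{[q]}.
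\end{equation}
For far $b\in a+\Z$, $b\ne a$, Step 1 and Lemma~\ref{lem_ext} give
\[
 E_{ab}(\phi)E_{ba}(\psi)v=[E_{ab}(\phi),E_{ba}(\psi)]v=\chi_b(\phi,\psi)\,v
\]
with a scalar $\chi_b(\phi,\psi)$, and $\chi_b(1,1)=n_a-n_b=1$. For $p\neq b$,
applying (\ref{eq_comp}) twice to
$E_{ab}(\phi)E_{ba}(\psi)E_{ap}(\phi')E_{pa}(\psi')v$ yields
\[
 \chi_b(\phi,\psi)\,\chi_p(\phi',\psi')=\chi_p(\phi\psi\phi',\psi').
\]
It follows that $\chi_b(\phi,\psi)=\chi(\phi\psi)$ for an algebra homomorphism
$\chi:\C[[u]]\to\C$ independent of $b$. Necessarily $\chi(\phi)=\phi(0)$.

Let $k=\pm1,\pm2$. By (\ref{eq_sym}), (\ref{eq_sum}) and Step 1,
$L_k(f)v=E_{a+k,a}(f(a+k/2+u))v$. This vector lies in $V^{[a+k]}$, and the same
reasoning gives
\[
 L_{-k}(g)L_k(f)v=(fg)(a+k/2)\,v .
\]
The vector $e_a\in N_a$ satisfies the same equations. By
Lemma~\ref{lem_basic}, $v$ has weight $\ep_a$.

\emph{Step 3: $V\cong N_a$.}
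Put $z=(v,e_a)$ in the local module $V\oplus N_a$. Let $\mathfrak k$ be the Lie
algebra of operators on this module generated by $\g_0$ and the root operators.
Grade $\mathfrak k$ by the amount by which an operator changes the coefficient
of $\ep_a$ in a weight. By Lemma~\ref{lem_ext}, $\mathfrak k_{\ge0}$ is spanned
by root operators and by operators that act on $z$ as elements of $\g_0$. The
former kill $z$, by Step 1 and its evident analogue for $N_a$. The latter
preserve $\C z$, by Step 2.

By the PBW theorem, $U(\mathfrak k)z=U(\mathfrak k_{<0})z$. So the weight
$\ep_a$ component of this $\g$-submodule is $\C z$. The submodule therefore
contains neither $V$ nor $N_a$, and it is the graph of an isomorphism.
\end{proof}

\begin{theorem}\label{th_main}
Let $V=\bigoplus_{j\in\Z}V_j$ be an irreducible graded $\hD^\pm$-module. If
$\dim V_j<\infty$ for at least one $j\in\Z$, then $V$ is a highest weight
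module, a lowest weight module, or a natural module $N_s$.
\end{theorem}

\begin{proof}
We may assume that the grading is unbounded in both directions. By
Lemma~\ref{lem_gap} and a shift of the grading, we may also assume that
$0<\dim V_0<\infty$. Then $V$ is local by Proposition~\ref{prop_local}. By
Lemma~\ref{lem_bdd}, far coefficients of both signs occur.
Proposition~\ref{prop_nat} now applies.
\end{proof}

Combining the theorem with (Q), we obtain the following list.

\begin{corollary}
The irreducible quasifinite $\hD^\pm$-modules are the modules $L(\xi)$ and
$L(\xi)^\theta$ for which $G$ is a quasipolynomial, and the modules $N_s$,
$s\in\C/\Z$.
\end{corollary}

\begin{remark}
The hypothesis of Theorem~\ref{th_main} cannot be omitted. If
$s\pm s'\notin\Z$, the weights $\ep_a+\ep_b$ of $N_s\otimes N_{s'}$ are
distinct, and root operators move the two factors independently. So this module
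is irreducible. All its graded subspaces are infinite-dimensional.
\end{remark}

\section{Unitary highest weight modules of $\hD^\pm$}
\label{sec_unit}

In this section $L(\xi)$ is unitary, with highest weight vector $v$ of norm $1$.
We do not assume that it is quasifinite. The functional $\nu$ is real on real
polynomials.

Let $\pi=w$ in the $+$ case and $\pi=1$ in the $-$ case, so that
$P=P_{\pm1}=\pi\,\C[y]$. Write $X(f)=L_{-1}(f)$, $Y(f)=L_1(f)$ and
$X^n=L_{(-1,\dots,-1)}$. For $h=fg$,
\begin{equation}\label{eq_HX}
\begin{aligned}
 {[Y(g),X(f)]}\,v&=\nu(h)v,\\
 [[Y(g),X(f)],X(f')]&=X\big((h(w+1)+h(w-1)-2h(w))f'\big).
\end{aligned}
\end{equation}
Put $\Gamma=\Gamma_2=(y_1-y_2)^2-2(y_1+y_2)+1$ and
$\Pi_n=\prod_{i<j}\Gamma(y_i,y_j)$. For a permutation $\sigma\in S_n$ let
$\nu_\sigma$ be the functional on $\C[y_1,\dots,y_n]$ that identifies the
variables within each cycle of $\sigma$ and then applies $\nu$ to each remaining
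variable. Put $\nu^{[n]}=\sum_\sigma\operatorname{sgn}(\sigma)\nu_\sigma$.

\begin{lemma}\label{lem_ineq}
\begin{enumerate}
\item[1)] For real $F\in P\otimes P$,
\[
 \nu\big(2F(w,w)^2-F(w+1,w)^2-F(w-1,w)^2\big)\le2(\nu\otimes\nu)(F^2).
\]
\item[2)] If $F\in P^{\otimes n}$ is real, symmetric and divisible by $\Pi_n$,
then $\nu^{[n]}(F^2)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $F^t(w_1,w_2)=F(w_2,w_1)$. By (\ref{eq_HX}),
\begin{align*}
 \|X^2(F)v\|^2={}&(\nu\otimes\nu)(F^2+FF^t)\\
 &+\nu\big(F(w+1,w)^2+F(w-1,w)^2-2F(w,w)^2\big).
\end{align*}
Since $\nu(f^2)=\|X(f)v\|^2\ge0$ for real $f\in P$, the Cauchy--Schwarz
inequality gives $(\nu\otimes\nu)(FF^t)\le(\nu\otimes\nu)(F^2)$.

2) Let $\mathcal S_n$ be the space of symmetric elements of $P^{\otimes n}$ that
vanish on all hyperplanes $w_i-w_j=1$. For $F\in\mathcal S_n$ and $g\in P$ we
claim that $Y(g)X^n(F)v=nX^{n-1}(F')v$, where $F'\in\mathcal S_{n-1}$ is given
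by
\[
 F'=\nu\big(g(w)F(w,w_1,\dots,w_{n-1})\big)
    -\sum_{m=1}^{n-1}g(w_m)F(w_m,w_1,\dots,w_{n-1}),
\]
with $\nu$ acting in the variable $w$. Indeed, move $Y(g)$ to the right using
(\ref{eq_HX}). The $n$ single commutators give the first term. In the
$\binom n2$ double commutators the terms $h(w\pm1)$ drop out, so each gives
\[
 -2X^{n-1}\big(g(w_m)F(w_m,w_1,\dots,w_{n-1})\big)v
\]
for some $m$. This vector does not depend on $m$, because $X^{n-1}$ is invariant
under permuting the variables of a polynomial that vanishes on the hyperplanes.
The claim follows.

The functionals $\nu^{[n]}$ obey the same recursion, since in a permutation the
first letter is either fixed or inserted after one of the other letters. By
induction,
\[
 \big(X^n(K)v,X^n(F)v\big)=n!\,\nu^{[n]}(KF)
\]
for real $K\in P^{\otimes n}$ and real $F\in\mathcal S_n$. Take $K=F$.
\end{proof}

By Hamburger's theorem \cite{A} there is a positive measure $\mu$ on $\R$ with
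\[
 \nu(\pi^2p)=\int p(y)\,d\mu(y),\qquad p\in\C[y].
\]
We may assume $\mu\neq0$, for otherwise (Q) applies at once.

\begin{lemma}\label{lem_exp}
$\int e^{|y|}d\mu<\infty$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\mu)$ or $L^2(\mu\otimes\mu)$, and
$K$ denotes various constants independent of $m$. Put
$\rho_n=\max\{1,(\|y^n\|/\|1\|)^{1/2n}\}$. By H\"older's inequality $\rho_n$ is
non-decreasing, and $\|y^j\|\le\|1\|\rho_n^{2j}$ for $j\le n$. We apply
Lemma~\ref{lem_ineq}(1) to $F=\pi(w_1)\pi(w_2)R(y_1,y_2)$, so that its right
side is $2\|R\|^2$.

In the $-$ case take $R=\Gamma\cdot(y_1y_2)^m$. The left side is then
$2\|(1-4y)y^{2m}\|^2$.

In the $+$ case write $(w-1)^{2m}=A(y)+wB(y)$, put $\varpi=(y_1-y_2-1)/2$, and
take
\begin{align*}
 R={}&\Gamma\cdot(y_1^2-1)(y_1y_2)^m\\
 &-(y_1-y_2)\,\varpi(\varpi-1)(2\varpi-1)(y_2-1)\,y_2^m
   \big(A(y_1)+(\varpi+1)B(y_1)\big).
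\end{align*}
On the line $(w_1,w_2)=(w+1,w)$ we have $\Gamma=0$ and $\varpi=w$, and the last
factor equals $y^m$. Let $b=(y-1)(1-4y)$. Since $F(-w_1,-w_2)=F(w_1,w_2)$, we
find
\[
 F(w,w)=b\,y^{2m+1}(y+1),\qquad F(w\pm1,w)=b\,y^{2m+1}(y-1).
\]
So the left side is $8\nu(b^2y^{4m+3})=8\|b\,y^{2m+1}\|^2$.

In both cases $R$ has degree at most $m+6$ in each variable. Estimating $R$
monomial by monomial gives $\|R\|\le K(\rho_{m+6}+1)^{4m+12}$. The functions
$|1-4y|$ and $|by|$ are at least $1$ for $|y|\ge2$. Hence also
$\|y^{2m}\|\le K(\rho_{m+6}+1)^{4m+12}$, and so
\[
 \rho_{2m}\le(\rho_{m+6}+1)^{1+K/m}.
\]
If $\rho_n$ is bounded, $\mu$ has compact support. Otherwise put $n_i=2^i+12$.
Then
\[
 \log\rho_{n_{i+1}}\le(1+K2^{-i})(\log\rho_{n_i}+o(1)).
\]
Since $\prod(1+K2^{-i})$ converges, $\log\rho_{n_i}=o(i)$. Thus
$\rho_n\le n^{1/4}$ for large $n$. This gives $\int y^{2n}d\mu=O(n^n)$, and the
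lemma follows.
\end{proof}

Polynomials are dense in $L^2$ of any measure on $\R^n$ with an exponential
moment. (A function orthogonal to them has an analytic Fourier transform that
vanishes to infinite order at $0$.) By Lemma~\ref{lem_exp} this applies to all
the measures below.

\begin{lemma}\label{lem_supp}
In the $+$ case $\mu$ is supported on $[0,\infty)$.
\end{lemma}

\begin{proof}
For real $f,g\in P$, Lemma~\ref{lem_ineq}(1) with $F=g(w_1)f(w_2)$ says that
$\nu(f^2\Theta_g)\ge0$, where
\[
 \Theta_g=g(w+1)^2+g(w-1)^2-2g(w)^2+2\nu(g^2)\in\R[y].
\]
By density, $\Theta_g\ge0$ on the support of $\mu$.

Suppose the support contains $y_0=-\eta^2<0$. Put $z=(1+i\eta)^2\notin\R$ and
\[
 g=w(y-y_0)\big(\ell(y)+(y-z)(y-\bar z)p(y)\big).
\]
Choose the real linear polynomial $\ell$ so that $g(1+i\eta)=i$. Then choose the
real polynomial $p$ so close to $-\ell/|y-z|^2$ in $L^2((y-y_0)^2|y-z|^4\mu)$
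that $\nu(g^2)<1$. We have $g(i\eta)=0$ and $g(i\eta\pm1)^2=-1$. Hence
$\Theta_g(y_0)<0$, a contradiction.
\end{proof}

\begin{theorem}\label{th_unit}
Every unitary irreducible highest weight $\hD^\pm$-module is quasifinite. Thus
for an arbitrary $\xi\in\g_0^*$, the module $L(\xi)$ is unitary if and only if
$\xi$ is positive with real exponents.
\end{theorem}

\begin{proof}
By (Q) and (U), it is enough to show that $\mu$ has finite support. Let
$\tilde\mu$ be the measure $\mu$ on $\R$ in the $-$ case, and the measure
$y^{-1}\mu$ on $(0,\infty)$ in the $+$ case. Let $I$ be a compact interval in
the domain of $\tilde\mu$ such that $\Gamma\neq0$ on $I\times I$.

The functional $p\mapsto\nu^{[n]}(\pi(w_1)^2\cdots\pi(w_n)^2p)$ is integration
against a symmetric signed measure on $\R^n$ with an exponential moment. By
Lemma~\ref{lem_ineq}(2) it is non-negative on $\Pi_n^2R^2$ for every real
symmetric polynomial $R$. By density, the same holds for
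$R=1_{I^n}/(\Pi_n\prod_i\pi(\sqrt{y_i}))$. With $\beta=\tilde\mu(I)$ this says
\[
 \sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,
 \beta^{\#\text{cycles of }\sigma}
 =\beta(\beta-1)\cdots(\beta-n+1)\ge0 .
\]
Since $n$ is arbitrary, $\beta\in\Z_+$.

As $\Gamma(y,y)=1-4y$, this applies to all short intervals around any point
other than $\frac14$. So away from $\frac14$ the measure $\tilde\mu$ is a sum of
atoms with positive integral masses. It remains to see that $\tilde\mu$ has
finite total mass. In the $-$ case this is clear.

In the $+$ case $\tilde\mu$ is finite on each $[\ep,\infty)$, $\ep>0$, so $\mu$
has compact support. For a real odd polynomial $f$ put
$p=f(w+\hf)^2+f(w-\hf)^2$. By (\ref{eq_nu}),
\[
 0\le\|L_{-2}(f)v\|^2=\nu(p)=c\,p(0)+\int\frac{p(\sqrt y)-p(0)}{y}\,d\mu ,
\]
where the integrand at $y=0$ is $p''(0)/2$. By $C^2$-approximation the last
expression is non-negative for all smooth real odd $f$. Let $\ep<\frac14$, and
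let $\chi$ be a smooth even function supported in $[-\ep,\ep]$, with
$0\le\chi\le1$ and $\chi=1$ near $0$. Take $f=\chi(w-\hf)-\chi(w+\hf)$. Then
\[
 p=2\chi(w)^2+\chi(w+1)^2+\chi(w-1)^2 .
\]
So $p\le p(0)=2$ everywhere, and $p\le1$ for $|w|\ge\ep$. Therefore
$\tilde\mu([\ep^2,\infty))\le2c$ for all small $\ep$.
\end{proof}

\begin{corollary}
The unitary irreducible graded $\hD^\pm$-modules with a finite-dimensional
graded subspace are the modules $L(\xi)$ and $L(\xi)^\theta$, where $\xi$ is
positive with real exponents, and the modules $N_s$, $s\in\R/\Z$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{th_main} and \ref{th_unit}; twisting by $\theta$ preserves
unitarity. For real $s$ the basis $e_a$ is orthonormal for an invariant form on
$N_s$. For non-real $s$ the operator $L_0(w)$ has non-real eigenvalues.
\end{proof}

\section{Irreducible modules over the vertex algebra $V_c$}
\label{sec_voa}

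Now let $\g=\hD^+$. Denote by $M_c$ the vacuum vertex algebra of central charge
$c$, and by $V_c$ its simple quotient. Modules over these vertex algebras are
understood to be $\Z_+$-graded, so the irreducible ones are of the form
$L(\xi)$. For $a\in M_c$ let $\langle a\rangle_\xi$ be the eigenvalue of the
zero mode of $a$ on the highest weight vector. For fixed $u\in U$, the number
$\langle u\vac\rangle_\xi$ is a polynomial in finitely many of the $\nu(y^j)$,
by the formula for normally ordered products.

We use the following known facts, where $N=2c\in\N$.
\begin{enumerate}
\item[(a)] $L(\xi)$ is a $V_c$-module if and only if $\langle a\rangle_\xi=0$
for all $a$ in the kernel of $M_c\to V_c$ \cite{Z}.
\item[(b)] $V_c$ is the algebra of $O(N)$-invariants in the Fock space of $N$
neutral free fermions $\varphi^1,\dots,\varphi^N$
\cite[Propositions 14.1, 14.2]{KWY}. For $k\neq0$, $L_{-k}(f)$ acts there as a
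fixed multiple of
$\sum_{a+b=k}f(\frac{a-b}2)\sum_i\varphi^i_{-a}\varphi^i_{-b}$, where
$a,b\in\hf+\Z$.
\item[(c)] $V_c$ is strongly generated by $N$ fields, of weights
$2,4,\dots,2N$ \cite{L}. Hence its irreducible modules are quasifinite.
\item[(d)] $V_{1/2}$ is the simple Virasoro vertex algebra of central charge
$\hf$ \cite{W2}. It has three irreducible modules \cite{W1}.
\end{enumerate}

Put $q_w=2\cosh(wx)-2$ and
\begin{equation}\label{eq_p}
\begin{aligned}
 p_w&=1+q_w\tau+(w^2q_1-q_w)\tau^2\\
    &=(1+\hf q_w\tau)^2-\big(\sinh^2(wx)-w^2q_1\big)\tau^2 .
\end{aligned}
\end{equation}
The coefficient of $x^m\tau^k$ in $\log p_w$ is an even polynomial in $w$, so
we can form the series
\[
 \Phi_\xi=\exp\nu(\log p_w)\in\C[[x,\tau]].
\]

\begin{proposition}\label{prop_poly}
If $c\in\hf\N$ and $L(\xi)$ is a $V_c$-module, then $\Phi_\xi$ is a polynomial
in $\tau$ of degree at most $2c$.
\end{proposition}

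\begin{proof}
In the Fock space of $N$ fermions put
\[
 Q=2\sinh(x/2)\sum_{i=1}^N\varphi^i_\alpha\varphi^i_\beta,\qquad
 \varphi_\alpha=e^{x/2}\sum_{n\ge0}(e^x-1)^n\varphi_{-n-1/2},\qquad
 \varphi_\beta=\varphi_{-1/2}.
\]
Then $Q^{N+1}=0$. The coefficient of $x^m\tau^k$ in $e^{\tau Q}\vac$ is obtained
from $\vac$ by a polynomial, independent of $N$, in the operators
$\sum_i\varphi^i_{-a}\varphi^i_{-b}$ with $a,b>0$. On vectors of bounded
conformal weight only finitely many terms of the sum in (b) act, and this finite
set does not depend on $N$. By interpolation, the coefficient equals
$u_{mk}\vac$ for some $u_{mk}\in U$ independent of $N$. In view of (a), it
suffices to prove that for every $\xi$
\begin{equation}\label{eq_Phi}
 \sum_{m,k}\langle u_{mk}\vac\rangle_\xi\,x^m\tau^k=\Phi_\xi .
\end{equation}

The coefficients of both sides are polynomials in the $\nu(y^j)$. The points
$(l,\sum s_i^2,\dots,\sum s_i^{2n})$, where $l\in\N$ and $s_1,\dots,s_l\in\Z$,
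are Zariski dense in $\C^{n+1}$. So we may assume that
$G=\sum_{i=1}^l\cosh(s_ix)$ with $s_i\in\Z$. This is the weight of
$|s_1\rangle\otimes\dots\otimes|s_l\rangle$ in the Fock space of $l$ pairs of
charged fermions, where $|s\rangle$ is the vector of lowest energy and charge
$s$ \cite[Section 11]{KWY}. Both sides of (\ref{eq_Phi}) factor over the pairs,
so let $l=1$.

In terms of the charged fermions $\psi^\pm$,
\[
 Q=\kappa\,(\psi^+_\alpha\psi^-_\beta-\psi^+_\beta\psi^-_\alpha),\qquad
 \kappa=2\sinh(x/2).
\]
Under the state-field correspondence at the point $1$, the index $\alpha$
stands for $e^{x/2}\psi^\pm(e^x)$ and $\beta$ for $\psi^\pm(1)$. The expectation
of ${:}\psi^+(z)\psi^-(z'){:}$ in $|s\rangle$ is $((z/z')^s-1)/(z-z')$, up to the
sign of $s$, which will not matter. So the two-point functions are
\[
 K_{\alpha\alpha}=K_{\beta\beta}=s,\qquad
 K_{\alpha\beta}=\frac{e^{sx}-1}{\kappa},\qquad
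 K_{\beta\alpha}=\frac{1-e^{-sx}}{\kappa}.
\]
By Wick's theorem the left side of (\ref{eq_Phi}) is
\[
 1+\kappa\tau(K_{\alpha\beta}-K_{\beta\alpha})
 +\kappa^2\tau^2(K_{\alpha\alpha}K_{\beta\beta}-K_{\alpha\beta}K_{\beta\alpha}).
\]
Since $\kappa^2=q_1$, this equals $p_s$.
\end{proof}

\begin{theorem}\label{th_voa}
Let $c\in\hf\N$. The irreducible $V_c$-modules are precisely the modules
$L(\xi)$ with $\xi$ positive of central charge $c$.
\end{theorem}

\begin{proof}
Let $L(\xi)$ be a $V_c$-module. By (c) and (Q), $\nu$ is a linear combination of
derivatives in $y$ at finitely many points $y=s^2$, $s\in S$. We take the $s^2$
distinct and include $0,\hf,1$ in $S$. Let $m_s$ be the highest order of a
derivative that occurs at $s^2$, with $m_s=0$ if none occurs. Let $n_s$ be the
coefficient of the evaluation at $s^2$.

The coefficients of $\Phi_\xi$ in $\tau$ are now entire functions of $x$. So for
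each $x\in\C$, Proposition~\ref{prop_poly} shows that $\Phi_\xi$ is a polynomial
of degree at most $2c$, and
\begin{equation}\label{eq_log}
 \partial_\tau\log\Phi_\xi=\nu(\partial_\tau\log p_w)
\end{equation}
as rational functions of $\tau$. The left side vanishes at infinity and has only
simple poles, with residues in $\N$.

Choose $\omega=1+i\eta$, $\eta>1$, so that the numbers
$\gamma_s=|\re(s\omega)|$, $s\in S$, are distinct. Choose the signs of the $s$
so that $\re(s\omega)\ge0$. Put $x=r\omega$, let $r\to+\infty$, and write
$p_w=(1+z\tau)(1+z'\tau)$. From (\ref{eq_p}) we read off the following.
\begin{itemize}
\item If $\gamma_s>\hf$, then $z\sim e^{wx}$ and $z'=o(e^{r/2})$, uniformly for
$w$ near $s$.
\item If $0<\gamma_s<\hf$, then $z\sim iwe^{x/2}$ and $z'\sim-iwe^{x/2}$,
uniformly for $w$ near $s$.
\item At $w=\hf$ we have $z=z'\sim\hf e^{x/2}$, and at $w=0$ we have $p_0=1$.
\end{itemize}
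The values $s=\pm i/2$ can occur only in the first case, because $\eta>1$. Fix a
large $r$. Then for $0\neq s\in S$ the root $\tau_s=-1/z(s)$ of $p_s$ is not a
root of $p_{s'}$ for any other $s'\in S$.

Moreover $\partial_wp_w\neq0$ at $(s,\tau_s)$. For $s\neq\hf$ the root is
simple, and $\partial_wz\neq0$ by the uniform asymptotics. For $s=\hf$ the root
is double, and (\ref{eq_p}) gives $\partial_wp_w=-\tau_s^2(x\sinh x-q_1)\neq0$.

Suppose $m_s>0$ for some $s\neq0$. Then the right side of (\ref{eq_log}) has a
pole at $\tau_s$ of order $m_s+1$, or of order $2m_s+1$ if $s=\hf$. This is
impossible, so $m_s=0$. Taking residues gives $n_s\in\Z_+$ for $s\neq0,\hf$, and
$2n_{1/2}\in\Z_+$.

Next, $\partial_yp_w|_{y=0}=x^2\tau+(q_1-x^2)\tau^2$. So for $m\ge1$,
$\partial_y^m\log p_w|_{y=0}$ is a polynomial in $\tau$ of degree exactly $2m$.
Since (\ref{eq_log}) vanishes at infinity, $m_0=0$.

Finally, $p_s$ has degree $2$ for $s\neq0,1$, while $p_1$ has degree $1$. Hence
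\[
 n_1+2\sum_{s\neq0,1}n_s=\deg\Phi_\xi\le2c=2\sum_sn_s .
\]
So $2n_0+n_1=2c-\deg\Phi_\xi$ lies in $\Z_+$, and $\xi$ is positive.

We turn to the converse. By (b) there is a diagonal embedding
$V_{c+c'}\subset V_c\otimes V_{c'}$. So the set of weights that define modules
over the algebras $V_c$, $c\in\hf\N$, is closed under addition. For positive
$\xi$,
\begin{align*}
 G={}&\sum_{s\neq0,\frac12,1}n_s\cosh(sx)+2n_{1/2}\cdot\hf\cosh(x/2)\\
    &+n_1(\cosh x-\hf)+(2n_0+n_1)\cdot\hf ,
\end{align*}
with coefficients in $\Z_+$. It is thus enough to treat the four kinds of
summands. The series $\hf\cosh(x/2)$, $\cosh x-\hf$ and $\hf$ are the only
positive ones with $c=\hf$. By (d) and the first part of the proof, all three
define $V_{1/2}$-modules. The series $\cosh(sx)$ defines a $V_1$-module for
$s\in\Z$, as it is the weight of $|s\rangle$. The conditions in (a) are
polynomial in $s$, so they hold for all $s\in\C$.
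\end{proof}

\begin{remark}
For $c=1$ the theorem gives the series $\cosh(sx)$ and three more, of lowest
conformal weights $1$, $\frac1{16}$ and $\frac9{16}$. This agrees with
\cite{DN}. For every $c\in\hf\N$ there are modules with $n_{1/2}\notin\Z$, for
example $G=\hf\cosh(x/2)+c-\hf$. So the questions of \cite{KWY} have a negative
answer under the literal definition given there, and a positive one after the
adjustment in Remark~\ref{rem_half}.
\end{remark}

\end{document}
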